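\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\BMS}{m^{\mathrm{BMS}}}
\newcommand{\BR}{m^{\mathrm{BR}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{Exponential mixing of frame flow and measure classification over non-archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
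Let $G$ be a simply connected simple group of rank one over a non-archimedean local field $k$ of characteristic other than two, and let $\Gamma<G$ be discrete and Zariski dense. We prove that the transitivity group of $\Gamma$ is open if and only if the adjoint traces of $\Gamma$ generate a dense subfield of $k$. Under this condition we classify the horospherical invariant Radon measures on $\Gamma\backslash G$ that live over the radial limit set. We also show that the frame flow has finitely many components, each mixing, when the Bowen-Margulis-Sullivan measure is finite. For finitely generated $\Gamma$ the classification is complete and the mixing is exponential, with no regularity required in the frame direction.
\end{abstract}

\section{Introduction}

\subsection{Background and results.}
Winter \cite{Win} proved that the frame flow of a Zariski dense discrete subgroup of a real rank one group is mixing for a finite Bowen-Margulis-Sullivan measure. From this and the work of Burger and Roblin \cite{Bur,Rob} he deduced a classification of horospherical invariant Radon measures, and he asked for effective versions. These have since been obtained for convex cocompact groups by Sarkar-Winter and Chow-Sarkar \cite{SW,CS}. The classification has been carried well beyond the geometrically finite case, for instance by Landesberg-Lindenstrauss and Choi-Kim \cite{LL,CK}.

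Those results concern real groups. They depend on the density of a transitivity group, an idea that goes back to Brin and to Flaminio-Spatzier \cite{FS}; see also \cite{Ben,GR}. This paper develops the theory over non-archimedean local fields. Positive characteristic is the hard case. There the group of frames is not topologically finitely generated in general, its closed subgroups need not be Lie groups, and Zariski density is not a sufficient hypothesis.

Let $k$ be a non-archimedean local field with $\operatorname{char}k\neq2$; the residue characteristic is arbitrary. Let $G$ be the group of $k$-points of a connected, simply connected, absolutely almost simple $k$-group of $k$-rank one. Examples are $\mathrm{SL}_2(D)$ for a central division algebra $D$, and the isotropic groups $\mathrm{SU}_3$. Let $Z$ be the centralizer of a maximal split torus, $M$ the maximal compact subgroup of $Z$, and $N^\pm$ the two horospherical groups. The group $Z$ takes the place of $MA$, and we call its right action on $\Gamma\backslash G$ the frame flow.

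Each $g\in G$ determines a geodesic in the Bruhat-Tits tree, with end points $g^\pm$. For a discrete group $\Gamma<G$ we write $\Lambda$ for the limit set, $\Lambda_r$ for the radial limit set, and $\Omega=\{\Gamma g:g^\pm\in\Lambda\}$. The Bowen-Margulis-Sullivan and Burger-Roblin measures $\BMS$ and $\BR$ are recalled in subsection \ref{ss:measures}.

\begin{definition}
The group $\Gamma$ is \emph{full} if it is Zariski dense and the numbers $\tr\Ad\gamma$, $\gamma\in\Gamma$, generate a dense subfield of $k$.
\end{definition}

For $k=\mathbb Q_p$ this is just Zariski density. In Section \ref{sec:trans} we attach to every Zariski dense discrete group a closed cocompact subgroup $H<Z$, its transitivity group. We also construct a continuous $Z$ equivariant and $N^+$ invariant map
\[ \kappa:\{\Gamma g:g^-\in\Lambda\}\longrightarrow H\backslash Z. \]
Put $\Omega_0=\Omega\cap\kappa^{-1}(H)$. The translates $\Omega_0z$, for $z\in H\backslash Z$, partition $\Omega$.

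\begin{theorem}\label{thm:open}
Let $\Gamma<G$ be discrete and Zariski dense. Then $H$ is open, and hence of finite index in $Z$, if and only if $\Gamma$ is full.
\end{theorem}

When $H$ is not open, the level sets of $\kappa$ are null for both $\BMS$ and $\BR$. So for Zariski dense groups, fullness cannot be dropped from the next two theorems. When $\Gamma$ is full and $\BMS$ is finite, let $m_0$ be the normalized restriction of $\BMS$ to $\Omega_0$. Let $Z^+$ be the set of $z\in Z$ for which $y\mapsto zyz^{-1}$ contracts $N^+$, and let $\ell(z)$ be the translation length of $z$.

\begin{theorem}[Mixing of frame flow]\label{thm:mix}
Let $\Gamma<G$ be discrete and full.
\begin{enumerate}
\item If $\BMS$ is finite, then the action of $H$ on $(\Omega_0,m_0)$ is mixing.
\item If $\Gamma$ is finitely generated, there is $c>0$ with the following property. For all compact open subgroups $U^\pm<N^\pm$ there is $C>0$ such that
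\[ \left|\int\psi_1(g)\psi_2(gz)\,dm_0(g)-m_0(\psi_1)m_0(\psi_2)\right|\le Ce^{-c\ell(z)}\|\psi_1\|_2\|\psi_2\|_2 \]
whenever $z\in H\cap Z^+$, $\psi_1\in L^2(m_0)$ is $U^+$ invariant, and $\psi_2\in L^2(m_0)$ is $U^-$ invariant.
\end{enumerate}
\end{theorem}

In part 2 nothing is assumed about the behavior of $\psi_i$ along $M$. The estimate is therefore uniform over all representations of the frame group. Corollary \ref{cor:count} deduces orbit counting with a power saving.

For $g\in G$, let $M_0(g)$ be the closure of the projection of $g^{-1}\Gamma g\cap ZN^+$ to $Z$.

\begin{theorem}[Measure classification]\label{thm:class}
Let $\Gamma<G$ be discrete and full, and let $\nu$ be a nonzero $N^+$ invariant and ergodic Radon measure on $\Gamma\backslash G$.
\begin{enumerate}
\item If $\nu$ is carried by $\{g^-\in\Lambda_r\}$, then $\Gamma$ is of divergence type and $\nu$ is proportional to the restriction of $\BR$ to a level set of $\kappa$. Conversely, for $\Gamma$ of divergence type these $[Z:H]$ restrictions are ergodic.
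\item Otherwise, if $\Lambda\setminus\Lambda_r$ is countable, then $\nu$ is the $M_0(g)N^+$ invariant measure on an orbit $\Gamma\backslash\Gamma gM_0(g)N^+$, with $M_0(g)<M$.
\end{enumerate}
In particular, for finitely generated $\Gamma$, either $\nu$ is as in part 1 or it is supported on a closed $N^+$ orbit.
\end{theorem}

The closest earlier results over non-archimedean fields concern lattices, or else the quotient by $M$. For horospherical measures see Mohammadi \cite{Moh} and Ciobotaru-Finkelshtein-Sert \cite{CFS}. For mixing of geodesic flows on quotients of trees see Broise-Alamichel, Parkkonen and Paulin \cite{BPP}.

The limits of the paper should be stated. We do not treat characteristic two, higher rank, or rates of mixing for infinitely generated groups. Nor do we make progress on the archimedean problems that remain, such as Brin's holonomy conjecture for frame flows in variable curvature.

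\subsection{Outline of the proofs.}
As in \cite{Win}, elements of $H$ come from the Bruhat decomposition, and a loxodromic element is used to magnify the limit set. Winter's next step applies the pre-image theorem to a closed subgroup, which is not possible here. We consider instead the closed additive groups $V^\pm$ spanned by the limit set in the two root spaces, and show that they generate a Lie subring of $\g$. Razmyslov's device for absorbing traces into Capelli polynomials (see \cite{Row}) then shows that $V^\pm$ are the whole root spaces. The role of the trace field is familiar from Pink's work on compact subgroups \cite{Pink}.

We prove the measure classification before mixing, reversing the order of \cite{Win}. Quasi-invariance under $H$ is obtained by inserting loops into a recurrent geodesic, in the manner of Aaronson-Nakada-Sarig-Solomyak and Sarig \cite{ANSS,Sar}. Mixing follows by martingale convergence.

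For the rate we follow Dolgopyat's strategy \cite{Dol}, using the Markov property of orbits of compact open subgroups (compare \cite{Moz}). A function that fails to decay is nearly invariant along small pieces of both horospheres. It is then nearly invariant under small holonomies, and these generate a congruence subgroup of $M$ under which the function has mean zero.

\subsection{Organization of the paper.}
Section \ref{sec:prelim} sets up notation, congruence subgroups and measures. Section \ref{sec:trans} proves Theorem \ref{thm:open}, together with a version at small scales. Section \ref{sec:class} proves Theorem \ref{thm:class}. Sections \ref{sec:mix} and \ref{sec:exp} prove the two parts of Theorem \ref{thm:mix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation.}
We use the structure theory in \cite{BT,Tits}. Let $S<Z$ be the split torus. Then $Z/M\simeq\mathbb Z$ and $Z/S$ is compact. The Lie algebra is graded as $\g=\g_{-2}\oplus\dots\oplus\g_2$, where $S$ acts on $\g_i$ by $\alpha^i$, with $\g_{\pm1}\ne0$. Here $\g_0=\operatorname{Lie}Z$ and $\g_{\pm1}\oplus\g_{\pm2}=\operatorname{Lie}N^\pm$.

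The big cell $W=N^+ZN^-$ is Zariski open. We write its elements uniquely as
\[ g=\zeta^+(g)\,\zeta(g)\,\zeta^-(g). \]
The letters $x$ and $y$ are reserved for elements of $N^-$ and $N^+$ respectively.

The group $G$ acts properly and cocompactly on its Bruhat-Tits tree $T$. The group $Z$ translates an axis, which $M$ fixes pointwise. Let $o$ be a vertex of this axis and $e^\pm$ its ends, labelled so that $e^\pm$ has stabilizer $ZN^\mp$. Put $g^\pm=ge^\pm$. The maps $y\mapsto y^+$ and $x\mapsto x^-$ identify $N^+$ with $\partial T\setminus\{e^-\}$ and $N^-$ with $\partial T\setminus\{e^+\}$. We have $g\in W$ exactly when $g^+\ne e^-$.

\begin{fact}[see \cite{Hog}]\label{fact:simple}
The Lie algebra $\g$ is perfect. Its center $\mathfrak c$ lies in $\g_0$ and is fixed by $G$, and $\g/\mathfrak c$ is absolutely simple.
\end{fact}

This holds for simply connected almost simple groups in characteristic other than two, except for type $G_2$ in characteristic three. That type has no forms of rank one.

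The subalgebra generated by $\g_{-1}\oplus\g_1$ is a non-central ideal, so by Fact \ref{fact:simple} it is $\g$. Taking the part of degree zero gives
\begin{equation}\label{eq:span}
\g_0=\operatorname{span}_k[\g_{-1},\g_1].
\end{equation}

From now on $\Gamma<G$ is discrete and Zariski dense. It is then non-elementary, and it acts minimally on $\Lambda$. After conjugating $\Gamma$ and taking a power of a loxodromic element, we may fix
\[ h=am\in\Gamma,\qquad a\in S,\quad m\in M,\quad \eps:=|\alpha(a)|<1. \]
Call a sequence of integers $j\to+\infty$ \emph{returning} if $m^j\to e$. Such sequences exist since $M$ is compact, and along them $h^{j}zh^{-j}\to z$ for every $z\in Z$. Let $\tau:Z\to\mathbb R$ be the homomorphism with kernel $M$ and $\tau(h)=1$. It is a multiple of the signed translation length.

Let $\tilde\Omega\subset G$ be the pre-image of $\Omega$. For $g\in\tilde\Omega$ put
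\[ \Lambda_g^\pm=\{u\in N^\pm:gu\in\tilde\Omega\},\qquad\Lambda^\pm=\Lambda^\pm_e. \]
The sets $\Lambda^\pm$ are invariant under conjugation by $h$. A point $g^-$ is radial when $\Gamma gh^{-t}$ has an accumulation point as $t\to+\infty$. A finitely generated group acts cocompactly on its minimal subtree, so in that case $\Omega$ is compact and $\Lambda=\Lambda_r$.

\subsection{Congruence subgroups.}
Embed $G$ as a closed subgroup of a special linear group. Since $Z/S$ is compact, each weight space of $S$ has an ultrametric norm for which $Z$ acts by similarities. Take the maximum of these norms, and let $\|\cdot\|$ be the associated operator norm. Conjugation by $z\in Z$ multiplies the norm of a matrix of weight $\alpha^l$ by $\eps^{l\tau(z)}$.

An element $u\in N^\pm$ is a finite sum $1+u_1+u_2+\cdots$ with $u_l$ of weight $\alpha^{\pm l}$. Put $\bar u=u_1$. This is the derivative at zero of the curve $\sum t^lu_l$ in $N^\pm$, so it lies in $\g_{\pm1}$. The map $u\mapsto\bar u$ is a $Z$ equivariant algebraic homomorphism with surjective differential. For real $i$ and $r>0$ define compact open subgroups
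\[ N_i^\pm=\{u\in N^\pm:\|u_l\|\le\eps^{li}\text{ for all }l\ge1\},\qquad Z_r=\{z\in Z:\|z-1\|\le\eps^r\}. \]
Then $Z_r$ is normal in $Z$, and $zN_i^\pm z^{-1}=N^\pm_{i\pm\tau(z)}$.

\begin{lemma}\label{lem:iwahori}
There is $r_*>0$ such that, if $i+j\ge r_*$, $x\in N_i^-$ and $y\in N_j^+$, then
\[ xy\in N_j^+Z_{i+j}N_i^-\quad\text{and}\quad\|\zeta(xy)-1-[\bar x,\bar y]\|\le\eps^{2(i+j)}. \]
Consequently $N_i^-Z_{i+j}N_j^+$ is a compact open subgroup of $G$.
\end{lemma}

\begin{proof}
After conjugating by a power of $h$ we may assume $|i-j|\le1$. For large $r_*$ the element $xy$ is then close to $e$, so it lies in $W$.

Solve $xy=y'zx'$ formally, degree by degree in the non-commuting variables $x_l,y_l$. At each step the new terms of $y'$, $z$ and $x'$ are the parts of positive, zero and negative weight of an expression that is already known. This gives power series with integer coefficients. A monomial whose $x$ indices sum to $p$ and whose $y$ indices sum to $q$ has weight $\alpha^{q-p}$ and norm at most $\eps^{pi+qj}$. So the series converge and obey the bounds defining $N_j^+$, $Z_{i+j}$ and $N_i^-$. By uniqueness of block triangular factorization they are the Bruhat components. The terms of $z$ with $p=q=1$ are $x_1y_1-y_1x_1$.
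\end{proof}

\subsection{Bowen-Margulis-Sullivan measures.}\label{ss:measures}
Let $\beta$ be the Busemann function and $\delta$ the critical exponent of $\Gamma$. A conformal density of dimension $s$ is a $\Gamma$ equivariant family of finite measures $\mu_p$, $p\in T$, on $\partial T$ with $d\mu_p/d\mu_{p'}(\xi)=e^{s\beta_\xi(p',p)}$. Let $\sigma$ be a Patterson-Sullivan density; it has dimension $\delta$ and support $\Lambda$.

The map $g\mapsto(g^-,g^+)$ on $G$ and the map $gN^+\mapsto g^-$ on $G/N^+$ are principal $Z$ bundles. With $dz$ denoting Haar measure on the fibers, put
\[ d\BMS(g)=d\sigma_{go}(g^-)\,d\sigma_{go}(g^+)\,dz,\qquad d\BR(gN^+)=d\sigma_{go}(g^-)\,dz. \]
The first measure descends to a $Z$ invariant measure on $\Gamma\backslash G$ with support $\Omega$. For the second, we identify $\Gamma$ invariant Radon measures on $G/N^+$ with $N^+$ invariant Radon measures on $\Gamma\backslash G$. This identification respects ergodicity.

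\begin{fact}[Hopf-Tsuji-Sullivan theorem, {\cite[Chapter 1]{Rob}}]\label{fact:HTS}
If a conformal density of dimension $s\ge0$ gives positive mass to $\Lambda_r$, then $s=\delta$, the group $\Gamma$ is of divergence type, and the density is proportional to $\sigma$. If $\Gamma$ is of divergence type, for example if $\BMS$ is finite, then $\sigma$ is carried by $\Lambda_r$.
\end{fact}

\section{The transitivity group}\label{sec:trans}

\subsection{Definition and basic properties.}

\begin{definition}
The transitivity group $H$ is the closure of $\zeta(\Gamma\cap W)$ in $Z$.
\end{definition}

The next two lemmas show that this is the group of holonomies along horospherical paths in $\Omega$, up to closure, as in \cite{Win}.

\begin{lemma}\label{lem:group}
The set $H$ is a group containing $h$. It contains $\zeta(x^{-1}y)$ whenever $x\in\Lambda^-$, $y\in\Lambda^+$ and $x^{-1}y\in W$.
\end{lemma}

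\begin{proof}
If $\gamma$, $\gamma'$ and $\gamma\gamma'$ lie in $W$, then
\begin{equation}\label{eq:cocycle}
\zeta(\gamma\gamma')=\zeta(\gamma)\,\zeta\big(\zeta^-(\gamma)\zeta^+(\gamma')\big)\,\zeta(\gamma').
\end{equation}
Replace $\gamma'$ by $h^j\gamma'h^{-j}$. Along a returning sequence the right side tends to $\zeta(\gamma)\zeta(\gamma')$, so $H$ is a closed semigroup. It contains $h^{\pm1}$. For $z\in H$, some $z^ph^q$ with $p\ge1$ lies in $H\cap M$. A closed subsemigroup of a compact group is a group, so $z^{-1}\in H$.

By minimality of $\Lambda$, the elements $\zeta^-(\gamma)^{-1}$ are dense in $\Lambda^-$ and the elements $\zeta^+(\gamma')$ are dense in $\Lambda^+$. The second claim now follows from \eqref{eq:cocycle}.
\end{proof}

\begin{lemma}\label{lem:kappa}
There is a continuous $\Gamma$ invariant map $\kappa:\{g\in G:g^-\in\Lambda\}\to H\backslash Z$ with $\kappa(xzy)=Hz$ for $x\in\Lambda^-$, $z\in Z$ and $y\in N^+$. It is $Z$ equivariant and $N^+$ invariant, and $\kappa(gx)=\kappa(g)$ whenever $g,gx\in\tilde\Omega$.
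\end{lemma}

\begin{proof}
The formula defines $\kappa$ on the part of the domain that lies in $W^{-1}$. Let $g=xzy$ be such a point, and let $\gamma=x_1z_1y_1\in\Gamma\cap W^{-1}$ satisfy $\gamma g\in W^{-1}$. Then $z_1=\zeta(\gamma^{-1})^{-1}\in H$ and $y_1^{-1}\in\Lambda^+$. The $Z$ component of $\gamma g$ in $N^-ZN^+$ is $z_1\zeta(x^{-1}y_1^{-1})^{-1}z$, which lies in $Hz$. By Zariski density, any $\gamma\in\Gamma$ is a product $\gamma_2\gamma_1$ of elements of $\Gamma$ with $\gamma_1,\gamma_2,\gamma_1g\in W^{-1}$. So $\kappa(\gamma g)=\kappa(g)$ whenever both are defined. Since $\Gamma W^{-1}=G$, the map extends, with the stated equivariance.

If $g=xzy\in\tilde\Omega$ also lies in $W$, then $\zeta(x^{-1}\zeta^+(g))=z\zeta(g)^{-1}$. Hence $\kappa(g)=H\zeta(g)$ by Lemma \ref{lem:group}. For the last claim, move both $g$ and $gx$ into $W\cap W^{-1}$ by one element of $\Gamma$, and use $\zeta(gx)=\zeta(g)$.
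\end{proof}

\begin{lemma}\label{lem:traces}
Any subfield $k_1\subset k$ containing $\tr\Ad H$ also contains $\tr\Ad\Gamma$.
\end{lemma}

\begin{proof}
A loxodromic element of $\Gamma$ has the form $gzg^{-1}$ with $g\in\tilde\Omega$ and $z\in Z$. Then $\kappa(g)=\kappa(g)z$, so $z$ is conjugate to an element of $H$ and its adjoint trace lies in $k_1$.

Now let $\gamma\in\Gamma$ be arbitrary. By Zariski density we can conjugate it within $\Gamma$ into $W$. Then $\gamma h^j$ is loxodromic for large $j$, so $t_j=\tr\Ad(\gamma h^j)$ lies in $k_1$ for large $j$. The sequence $(t_j)_{j\in\mathbb Z}$ satisfies a linear recurrence with nonzero constant coefficient. The minimal recurrence of its tail therefore also has nonzero constant coefficient, and holds for all $j$. Its coefficients solve linear equations over $k_1$, so they lie in $k_1$. Running it backwards gives $t_0\in k_1$.
\end{proof}

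\subsection{Additive structure of the limit set.}
We first look at the simplest case.

\begin{example}
Let $G=\mathrm{SL}_2(k)$, and identify $N^\pm$ with $k$ and $Z$ with $k^\times$. Then $\zeta(x^{-1}y)$ is the cross ratio $1-xy$. Multiplying cross ratios that are close to $1$ amounts, to first order, to adding the products $xy$. So we should ask which additive subgroups of $k$ contain $\Lambda^\pm$. If $\Gamma<\mathrm{SL}_2(k_0)$ for a proper closed subfield $k_0$, then $\Lambda^\pm\subset k_0$ and $H\subset k_0^\times$, although $\Gamma$ is Zariski dense. We will see that subfields are the only obstruction.
\end{example}

Let $V^\pm\subset\g_{\pm1}$ be the closed additive group generated by $\{\bar u:u\in\Lambda^\pm\}$. It is invariant under $\Ad h^{\pm1}$. Since $\Lambda^\pm$ is Zariski dense in $N^\pm$, the group $V^\pm$ spans $\g_{\pm1}$ over $k$.

For $y\in N^+$ write $y^{(j)}=h^jyh^{-j}$. If $g=y_0zx\in W$ and $j$ is large, then $\zeta^+(gy^{(j)})=y_0\,z\,\zeta^+(xy^{(j)})\,z^{-1}$. Moreover $h^{-j}\zeta^+(xy^{(j)})h^j=\zeta^+(h^{-j}xh^jy)\to y$. Hence
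\begin{equation}\label{eq:tangent}
\overline{\zeta^+(gy^{(j)})}-\overline{\zeta^+(g)}=\Ad\big(\zeta(g)h^j\big)\big(\bar y+o(1)\big)\qquad(j\to+\infty),
\end{equation}
uniformly for $g$ in compact subsets of $W$.

\begin{proposition}\label{prop:triple}
The groups $V^\pm$ are invariant under $\Ad H$, and $[[V^-,V^+],V^\pm]\subset V^\pm$.
\end{proposition}

\begin{proof}
Take $g=\gamma\in\Gamma\cap W$ and $y\in\Lambda^+$ in \eqref{eq:tangent}. The left side lies in $V^+$. Apply $\Ad h^{-j}$ and let $j$ run through a returning sequence. This gives $\Ad(\zeta(\gamma))\bar y\in V^+$, so $V^+$ is $H$ invariant. The same argument with the opposite big cell treats $V^-$.

Next let $x\in\Lambda^-$, $y\in\Lambda^+$ and $v\in V^\pm$. For large $j$ the element $z_j=\zeta(x^{-1}y^{(j)})$ lies in $H$. By Lemma \ref{lem:iwahori},
\[ V^\pm\ni v-\Ad(z_j)v=\alpha(a)^j\big[[\bar x,\Ad(m^j)\bar y],v\big]+O(\eps^{2j}). \]
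Apply $\Ad h^{\mp j}$, which acts on $\g_{\pm1}$ as $\alpha(a)^{-j}\Ad m^{\mp j}$. Along a returning sequence the result tends to $[[\bar x,\bar y],v]$.
\end{proof}

\subsection{The trace field.}

\begin{lemma}\label{lem:ring}
Let $E$ be a subring of $\End_k(k^d)$ that contains $1$ and spans it over $k$. Suppose that $E$ has nonzero elements of arbitrarily small and arbitrarily large norm, and that $\tr E$ generates a dense subfield of $k$. Then every nonzero $E$ invariant additive subgroup $L\subset k^d$ is dense.
\end{lemma}

\begin{proof}
Let $R$ be the closure of the unital ring generated by the products $\tr(s)\tr(t)$ with $s,t\in E$. We first show that $R=k$.

The trace form is non-degenerate and $E$ spans. Hence $R$ is unbounded and contains some $\varpi$ with $0<|\varpi|<1$. Let $k_0$ be $\mathbb Q_p$ in characteristic zero and $\mathbb F_p((\varpi))$ in characteristic $p$. Then $[k:k_0]<\infty$, and $R$ is an unbounded closed module over the integers of $k_0$. So it contains a $k_0$-line. The largest $k_0$-subspace of $R$ is an ideal of $R$. It is also a finite dimensional algebra without zero divisors, so it is a field and contains $1$. Thus $R$ is a field.

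Choose a nonzero $\theta\in\tr E$, so that $\theta\tr E\subset R$. Choose a $k$-basis $e_i\in E$ of $\End_k(k^d)$. The coordinates $c_i$ of an element $s\in E$ solve
\[ \sum_ic_i\,\theta\tr(e_ie_j)=\theta\tr(se_j), \]
so they lie in $R$. Hence $RE=\bigoplus Re_i$ is an $R$-form of $\End_k(k^d)$. It is central simple over $R$, and its reduced trace is $\tr$. So $\tr E\subset R$, and $R=k$.

Now consider the Capelli polynomial
\[ c(u_1,\dots,u_{d^2};w)=\sum_{\pi}\operatorname{sgn}(\pi)\,w_0u_{\pi(1)}w_1\cdots u_{\pi(d^2)}w_{d^2}. \]
It does not vanish identically on $d\times d$ matrices \cite{Row}. Being multilinear, it does not vanish identically on $E$. Let $I\subset E$ be the additive group generated by its values on $E$. Since $c$ is alternating in $d^2$ variables, and the linear map $u\mapsto sut$ has trace $\tr(s)\tr(t)$, we have
\[ \sum_ic(u_1,\dots,su_it,\dots,u_{d^2};w)=\tr(s)\tr(t)\,c(u_1,\dots,u_{d^2};w). \]
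So $I$ is stable under multiplication by the generators of $R$. The group $L$ spans $k^d$, so $IL\ne0$. The closed additive group generated by $IL$ is therefore a nonzero $k$-subspace of $\overline L$. Its images under $E$ add up to $k^d$.
\end{proof}

\begin{proposition}\label{prop:full}
If $\Gamma$ is full, then $V^\pm=\g_{\pm1}$.
\end{proposition}

\begin{proof}
Put $V=V^-\oplus V^+$. Proposition \ref{prop:triple}, the Jacobi identity and $\g_{\pm3}=0$ give $[[V,V],V]\subset V$. So the additive group generated by $V$ and $[V,V]$ is invariant under $\ad V$ and $\Ad H$. Let $L$ be its image in $\g/\mathfrak c$, and let $E$ be the ring of $k$-linear maps of $\g/\mathfrak c$ that preserve $L$.

We check the hypotheses of Lemma \ref{lem:ring}. The set $V$ generates $\g$ as a Lie algebra over $k$, so $E$ spans $\End_k(\g/\mathfrak c)$ by Fact \ref{fact:simple} and Burnside's theorem. For $0\ne v\in V^+$, the nonzero elements $\ad(\Ad(h^j)v)$, $j\in\mathbb Z$, are arbitrarily small and arbitrarily large. Adjoint traces on $\g$ and on $\g/\mathfrak c$ differ by an integer, so $\tr E$ generates a dense subfield by Lemma \ref{lem:traces}.

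Hence $L$ is dense. Its projection to $\g_{\pm1}$ is the closed group $V^\pm$.
\end{proof}

\subsection{Holonomy at small scales.}
In this subsection $\Gamma$ is full, except in the last part of the proof of Theorem \ref{thm:open}. Write $B_t^\pm=\{v\in\g_{\pm1}:\|v\|\le\eps^t\}$.

\begin{lemma}\label{lem:thick}
For every compact set $Q\subset\tilde\Omega$ there is $n_1$ such that, for all $g\in Q$, the closed additive group $A_g^\pm$ generated by $\{\bar u:u\in\Lambda_g^\pm\cap N_0^\pm\}$ contains $B^\pm_{n_1}$.
\end{lemma}

\begin{proof}
By symmetry and compactness it suffices to treat the sign $+$ and all $g\in\tilde\Omega$ near a given point $g_0$. By minimality there is $\gamma\in\Gamma$ with $g^{-1}\gamma\in N_0^+ZN^-$ for all $g$ in a compact neighborhood of $g_0$. Put $t=\tau(\zeta(g^{-1}\gamma))$, which is bounded on that neighborhood.

By Proposition \ref{prop:full} there is a finite set $F\subset\Lambda^+$ such that $B_1^+$ and the vectors $\bar y$, $y\in F$, generate a group containing $B_0^+$. For $y\in F$ and large $j$, both $\zeta^+(g^{-1}\gamma y^{(j)})$ and $\zeta^+(g^{-1}\gamma)$ lie in $\Lambda_g^+\cap N_0^+$. Also the error $o(1)$ in \eqref{eq:tangent} lies in $B_1^+$. Therefore
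\[ B^+_{t+j}\subset A_g^++B^+_{t+j+1}\qquad\text{for all }j\ge j_0, \]
with $j_0$ independent of $g$. Iterating gives $B^+_{t+j_0}\subset A_g^+$.
\end{proof}

\begin{proposition}\label{prop:scales}
Let $Q\subset\tilde\Omega$ satisfy $Q=\Gamma Qh$ and have compact image in $\Gamma\backslash G$. There are $n_0,l_0$ such that for all $g\in Q$ and all real $l\ge l_0$, the group generated by $Z_{3l}$ and
\[ \{\zeta(x^{-1}y):x\in\Lambda_g^-\cap N_l^-,\ y\in\Lambda_g^+\cap N_l^+\} \]
contains $Z_{2l+n_0}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:thick} at $gh^{\pm\lceil l\rceil}$ and conjugate back. We find that the closed additive group generated by $\{\bar u:u\in\Lambda_g^\pm\cap N_l^\pm\}$ contains $B^\pm_{l+n_1+1}$. By \eqref{eq:span} and scaling, the brackets of these two balls generate a group containing $\{v\in\g_0:\|v\|\le\eps^{2l+n_0}\}$, for some $n_0\ge0$ independent of $l$.

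The map $z\mapsto z-1$ embeds $Z_{2l}/Z_{3l}$ in the additive group of matrices modulo those of norm at most $\eps^{3l}$. By Lemma \ref{lem:iwahori} it sends $\zeta(x^{-1}y)$ to $-[\bar x,\bar y]$. Finally, $Z$ is an analytic submanifold with tangent space $\g_0$. So for $z\in Z_{2l+n_0}$ the matrix $z-1$ is within $O(\eps^{4l})$ of $\g_0$. For large $l$ its class therefore lies in the image of our group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Suppose $\Gamma$ is full. Proposition \ref{prop:scales} with $Q=\Gamma$ and $g=e$, together with Lemma \ref{lem:group}, gives
\[ Z_{2l+n_0}\subset HZ_{3l}\subset HZ_{2(l+1)+n_0} \]
for all large $l$. Since $H$ is closed, iteration shows that it contains some $Z_r$. It is cocompact because it contains $h$, so it has finite index.

Conversely suppose $H$ is open, and let $k_\Gamma$ be the closed field generated by $\tr\Ad\Gamma$. Let $b\in\{1,2\}$ be maximal with $\g_{-b}\ne0$, and let $t(z)$ be the trace of $\Ad z$ on $\g_{-b}$. For $\gamma\in\Gamma\cap W$,
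\[ \alpha(a)^{bj}\tr\Ad(\gamma h^j)\longrightarrow t(\zeta(\gamma)) \]
along a returning sequence. Hence $t(z)/t(z')\in k_\Gamma$ for all $z,z'\in H$ with $t(z')\neq0$. Such a $z'$ exists: on a maximal torus $t$ is a sum of distinct characters, and $H$ is Zariski dense in $Z$. Let $\lambda:k^\times\to S$ be the coroot of $\alpha^b$, and take $z=\lambda(u)z'$. Then $u^{-2}\in k_\Gamma$ for all $u$ near $1$. As $\operatorname{char}k\ne2$, this forces $k_\Gamma=k$.
\end{proof}

\section{Invariant measures for the horospherical groups}\label{sec:class}

For the rest of the paper $\Gamma$ is full.

\subsection{Inserting loops.}
Fix $r\ge r_*$ with $Z_r<H$, and let $Y_r=G/Z_rN^+$. The discrete group $Z/Z_r$ acts on $Y_r$ on the right and commutes with $\Gamma$. Choose $p\ge1$ with $m^p\in Z_r$. Then $h_1=h^p$ is central in $Z/Z_r$.

The product $N^-\times Z/Z_r$ embeds as an open subset of $Y_r$, which we call the chart. By a \emph{box} we mean a set
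\[ B(x,i,z)=xN_i^-zZ_rN^+\subset Y_r, \]
and we call $z$ its label. The boxes form a basis for the topology of the chart, and any two of them are nested or disjoint. We need two observations about an element $u=xzy\in W^{-1}$.
\begin{enumerate}
\item[(a)] For each large $i$, all $u'$ near $u$ satisfy $u'N_i^-Z_rN^+=B(x,i-\tau(z),z)$. Indeed $y$ lies in the open group $K=N_i^-Z_rN^+_{r-i}$. For $u'\in uK=xzK$, both sides equal $xzKN^+$.
\item[(b)] If $B$ is a box with label $z_0$, and $i$ is given, then $uh_1^{-t}B\subset B(x,i,zz_0h_1^{-t})$ for all large $t$. This follows from (a), because $h_1^{-t}B\subset B(e,i_t,z_0h_1^{-t})$ with $i_t\to\infty$.
\end{enumerate}

Say that $w\in H/Z_r$ is a \emph{loop} at a point of the chart if $\tau(w)<0$ and there are arbitrarily small boxes $B$ containing the point such that $\gamma B\subset Bw$ for some $\gamma\in\Gamma$.

\begin{lemma}\label{lem:loops}
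Let $g=xz$ with $x^-\in\Lambda_r$ and $z\in H$. Then the loops at $g$ generate $H/Z_r$.
\end{lemma}

\begin{proof}
Choose $t_n\to\infty$ and $\gamma_n\in\Gamma$ with $\gamma_ngh_1^{-t_n}\to g_\infty$. We may assume $g_\infty=x_0z_0y_0\in W^{-1}$. Then $x_0\in\Lambda^-$, and $z_0\in H$ by continuity of $\kappa$. By (a) there are a number $i$ and a box $B_\infty=B(x_0,i',z_0)$ such that, for large $n$,
\[ \gamma_nB_nh_1^{-t_n}=B_\infty,\qquad\text{where }B_n=gN^-_{i+pt_n}Z_rN^+. \]
The $B_n$ are boxes shrinking to $g$. If $\gamma B_\infty\subset B_\infty w$, then $\gamma_n^{-1}\gamma\gamma_nB_n\subset B_nw$, since $h_1$ is central. So it is enough to work with $B_\infty$.

By minimality there is $\gamma'=x'z'y'\in\Gamma$ with $x'\in x_0N^-_{i'}$. Let $\gamma=x_\gamma z_\gamma y_\gamma$ be any element of $\Gamma\cap W^{-1}$. Applying (b) twice, first with $t$ large and then with $t'$ large, gives
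\[ \gamma'h_1^{-t'}\gamma h_1^{-t}B_\infty\subset B_\infty\cdot z_0^{-1}z'z_\gamma z_0h_1^{-t-t'}. \]
Thus $z_0^{-1}z'z_\gamma z_0h_1^{-s}$ is a loop at $g$ for all large $s$. Comparing with the case $\gamma=e$, the group generated by the loops contains $z_0^{-1}z_\gamma z_0$. The elements $z_\gamma=\zeta(\gamma^{-1})^{-1}$ are dense in $H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}.}
Regard $\nu$ as a $\Gamma$ invariant ergodic measure on $G/N^+$.

Suppose first that it is carried by $\{g^-\in\Lambda_r\}$. By ergodicity $\kappa$ is almost everywhere constant. After translating $\nu$ by an element of $Z$ we may assume that $\kappa=H$. Let $\nu_r$ be the image of $\nu$ on $Y_r$. It is an ergodic Radon measure, and it charges the chart because the $\Gamma$ translates of the chart cover $Y_r$.

The group $H/Z_r$ is virtually cyclic, hence finitely generated and countable. By Lemma \ref{lem:loops} there are a finite generating set $F$ and a Borel subset $A$ of the chart, with $0<\nu_r(A)<\infty$, such that every $w\in F$ is a loop at every point of $A$.

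Let $w\in F$, let $A'\subset A$ be Borel, and let $O\supset A'$ be open. We can cover $A'$ by disjoint boxes $B\subset O$, each of which has a $\Gamma$ translate inside $Bw$. Summing over them gives $\nu_r(A')\le\nu_r(Ow)$. By outer regularity,
\begin{equation}\label{eq:dom}
\nu_r(A')\le\nu_r(A'w).
\end{equation}
So $\nu_r$ and its translate by $w$ are not mutually singular. Both are invariant and ergodic, so they are proportional. Thus $H$ scales $\nu_r$ for every large $r$, and therefore $H$ scales $\nu$ by a positive character $\chi$.

The character $\chi$ is trivial on $H\cap M$, so it extends to a positive character of $Z$. Let $\hat\nu$ be the sum, over $z\in H\backslash Z$, of the translates of $\nu$ by $z$, weighted by $\chi(z)^{-1}$. This is a $\Gamma$ invariant Radon measure that is scaled by all of $Z$. It therefore has the form
\[ d\hat\nu(gN^+)=e^{s\beta_{g^-}(o,go)}\,d\mu_o(g^-)\,dz \]
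for a finite measure $\mu_o$ carried by $\Lambda_r$. Here $s\ge0$ by \eqref{eq:dom}, since $\tau(w)<0$. Invariance under $\Gamma$ says that $\mu_o$ belongs to a conformal density of dimension $s$. By Fact \ref{fact:HTS}, $\Gamma$ is of divergence type and $\hat\nu$ is proportional to $\BR$. The restriction of $\hat\nu$ to $\kappa^{-1}(H)$ is $\nu$.

Conversely let $\Gamma$ be of divergence type, and restrict $\BR$ to a level set of $\kappa$. Almost every ergodic component of this measure is a Radon measure carried by the radial part of the same level set. By what we have shown, it is proportional to the restriction. So the restriction is ergodic.

Finally suppose that $\{g^-\in\Lambda_r\}$ is $\nu$-null and that $\Lambda\setminus\Lambda_r$ is countable. The action of $\Gamma$ on $\partial T\setminus\Lambda$ is properly discontinuous. By ergodicity, $\nu$ is then carried by the fibers over a single orbit $\Gamma g^-$. The fiber over $g^-$ is a copy of $Z$, on which the stabilizer of $g^-$ acts by left translations through a dense subgroup of $M_0(g)$. No loxodromic element fixes the non-radial point $g^-$, so $M_0(g)<M$. The restriction of $\nu$ to the fiber is therefore Haar measure on a coset $M_0(g)z$. Replacing $g$ by $gz$ gives part 2.

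If $\Gamma$ is finitely generated, then $g^-\notin\Lambda$ and its stabilizer is finite. So $\nu$ is a locally finite counting measure on one $\Gamma$ orbit in $G/N^+$, and that orbit is closed. \qed

\section{Mixing of the frame flow}\label{sec:mix}

Assume now that $\BMS$ is finite. For $z\in H$ let $U_z\psi(g)=\psi(gz)$, a unitary operator on $L^2(m_0)$. Let $P_i^\pm$ be the conditional expectation onto the $N_i^\pm$ invariant functions, meaning those that are constant on the intersection of $\Omega_0$ with each $N_i^\pm$ orbit. The range of $P_i^\pm$ increases with $i$, and
\begin{equation}\label{eq:conj}
U_zP_i^\pm U_z^{-1}=P^\pm_{i\pm\tau(z)}.
\end{equation}

\begin{lemma}\label{lem:tail}
For every $\psi\in L^2(m_0)$ we have $P_i^+\psi\to m_0(\psi)$ as $i\to-\infty$.
\end{lemma}

\begin{proof}
By the reverse martingale theorem, the limit exists and agrees almost everywhere with an $N^+$ invariant function. The projection of $\BMS$ to $G/N^+$ has the same null sets as $\BR$. By the ergodicity statement in Theorem \ref{thm:class}, the limit is constant.
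\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}, part 1]
By taking adjoints we may assume $\tau(z)\to-\infty$. By density we may assume $\psi_1=P_i^+\psi_1$ for some $i$. Then \eqref{eq:conj} gives
\[ \langle U_z\psi_1,\psi_2\rangle=\langle U_z\psi_1,P^+_{i+\tau(z)}\psi_2\rangle, \]
and Lemma \ref{lem:tail} applies.
\end{proof}

\section{The rate of mixing}\label{sec:exp}

In this section $\Gamma$ is finitely generated, so $\Omega$ is compact.

\subsection{Local product structure.}\label{ss:product}
Put $K_l=N_l^-Z_{2l}N_l^+$. Choose $l_*\ge r_*$ such that, for $l\ge l_*$, the group $K_l$ fixes $o$, we have $Z_{2l}<H$, and $gK_l$ injects into $\Gamma\backslash G$ for every $g\in\tilde\Omega$. By Lemma \ref{lem:kappa}, $\Omega_0$ is a finite disjoint union of images of sets $gK_l\cap\tilde\Omega$ with $g\in\tilde\Omega$. We call these sets $l$-cells.

Fix an $l$-cell, and put $X=\Lambda_g^-\cap N_l^-$ and $Y=\Lambda_g^+\cap N_l^+$. Both sets contain $e$. By Lemma \ref{lem:iwahori} the cell is parametrized by $X\times Y\times Z_{2l}$ through
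\[ [x,y,z]=gx\,\zeta^+(x^{-1}y)\,z\ \in\ gxzN_l^+\cap gy\,\zeta(x^{-1}y)^{-1}zN_l^-. \]
This element has end points $(gx)^-$ and $(gy)^+$, and it sends $o$ to $go$. So $\BMS$ is a product measure in these coordinates. We write $dx\,dy\,dz$ for its normalization. The $N_l^+$ orbits are the level sets of $(x,z)$, and the $N_l^-$ orbits are the level sets of $(y,\zeta(x^{-1}y)^{-1}z)$.

In particular, on $Z_{2l}$ invariant functions, $P_l^+$ is integration in $y$ and $P_l^-$ is integration in $x$. On such functions the two projections commute, and their product has finite rank.

\begin{lemma}\label{lem:mass}
For each $n$ there is $c_0>0$, independent of $l\ge l_*$ and of the cell, such that the sets $X\cap xN^-_{l+n}$ for $x\in X$, and $Y\cap yN^+_{l+n}$ for $y\in Y$, have normalized measure at least $c_0$.
\end{lemma}

\begin{proof}
Put $j=\lfloor l-l_*\rfloor$ and $g'=gxh^{-j}\in\tilde\Omega$. The group $N_l^-$ fixes both $o$ and $h^{-j}o$. So $\sigma_{go}$ and $\sigma_{g'o}$ are proportional on $(gN_l^-)^-$. The normalized measure of $X\cap xN^-_{l+n}$ is therefore at least
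\[ \sigma_{g'o}\big((g'N^-_{l_*+1+n})^-\big)\big/\sigma_{g'o}(\partial T). \]
This quantity depends only on $\Gamma g'\in\Omega$. It is locally bounded below because $\sigma$ has support $\Lambda$, and $\Omega$ is compact. The case of $Y$ is symmetric.
\end{proof}

\subsection{A uniform contraction.}
Take $n_0,l_0$ from Proposition \ref{prop:scales} with $Q=\tilde\Omega$. Fix an integer $n$ with $2n\ge n_0+1$. Then fix an integer $r_0\ge6n$ with $r_0/2-n\ge\max(l_0,l_*)$.

Let $L_r\subset L^2(m_0)$ be the space of $Z_r$ invariant functions. Put $L_r'=L_r\ominus L_{r-1}$ for integers $r>r_0$, and $L'_{r_0}=L_{r_0}\ominus\mathbb C$. The space of functions of mean zero is the orthogonal sum of the $L_r'$. Each $L_r'$ is invariant under all $P_i^\pm$ and under $U=U_{h^{-1}}$.

Let $E_r\subset L_r'$ be the finite dimensional space of functions that are constant on $(r/2)$-cells. Equivalently, these are the functions in $L_r'$ fixed by both $P^+_{r/2}$ and $P^-_{r/2}$. By \eqref{eq:conj}, $U$ preserves the range of $P^+_{r/2}$, and $P^-_{r/2}U=P^-_{r/2}UP^-_{r/2}$. Since $P^+_{r/2}$ and $P^-_{r/2}$ commute on $L_r$, the operator $T_r=P^-_{r/2}U$ preserves $E_r$. Moreover, on $L_r'$,
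\begin{equation}\label{eq:semigroup}
P^-_{r/2}U^tP^+_{r/2}=T_r^t\,P^-_{r/2}P^+_{r/2}\qquad(t=0,1,2,\dots).
\end{equation}

\begin{proposition}\label{prop:contract}
There is $\theta<1$ such that $\|T_r^{2n}\|\le\theta$ on $E_r$ for every $r>r_0$.
\end{proposition}

\begin{proof}
Let $f\in E_r$ have norm one, and put $\phi=U^nf$ and $l=r/2-n$. The locally constant function $\phi$ is invariant under $N_l^+$, $N^-_{l+2n}$ and $Z_r$. By \eqref{eq:conj} and \eqref{eq:semigroup},
\[ 1-\|T_r^{2n}f\|^2=\|\phi-P_l^-\phi\|^2. \]
We bound the right side from below, one $l$-cell at a time.

On an $l$-cell we have $\phi([x,y,z])=\phi(gxz)=:F(x,z)$. The function $P_l^-\phi$ takes the value $F'(y,\zeta(x^{-1}y)^{-1}z)$, where
\[ F'(y,z)=\int F\big(x,\zeta(x^{-1}y)z\big)\,dx. \]
So the mean of $|\phi-P_l^-\phi|^2$ over the cell is
\[ \eta^2=\iint\big\|F\big(x,\zeta(x^{-1}y)\,\cdot\,\big)-F'(y,\cdot)\big\|^2\,dx\,dy, \]
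where the norm is that of $L^2(Z_{2l})$.

Since $l+(l+2n)=r$, Lemma \ref{lem:iwahori} shows that $\zeta(x^{-1}y)Z_r$ depends only on the cosets $xN^-_{l+2n}$ and $yN^+_{l+2n}$. The same is then true of the integrand. By Lemma \ref{lem:mass}, applied with $2n$,
\[ \big\|F\big(x,\zeta(x^{-1}y)\,\cdot\,\big)-F'(y,\cdot)\big\|\le\eta/c_0\qquad\text{for all }x\in X,\ y\in Y. \]
Use this at the four points $(x,y)$, $(e,y)$, $(x,e)$ and $(e,e)$. At the last three the $\zeta$ factor is trivial. With $F_0=F(e,\cdot)$ we obtain
\begin{equation}\label{eq:almost}
\|F(x,\cdot)-F_0\|\le2\eta/c_0,\qquad\big\|F_0\big(\zeta(x^{-1}y)\,\cdot\,\big)-F_0\big\|\le4\eta/c_0.
\end{equation}

The group $Z_{2l}/Z_r$ embeds in the quotient of the ball of matrices of radius $\eps^{r-2n}$ by the ball of radius $\eps^r$. So its order is at most a constant $D$ independent of $r$. We have $3l\ge r$ and $2l+n_0\le r-1$. By Proposition \ref{prop:scales}, every $w\in Z_{r-1}$ is therefore, modulo $Z_r$, a product of at most $D$ elements $\zeta(x^{-1}y)$. Hence
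\[ \|F_0(w\,\cdot)-F_0\|\le4D\eta/c_0\qquad(w\in Z_{r-1}). \]
The average of $F_0(w\,\cdot)$ over $w\in Z_{r-1}$ vanishes, because $Z_{r-1}$ is normal in $Z$ and $\phi\perp L_{r-1}$. So $\|F_0\|\le4D\eta/c_0$. By \eqref{eq:almost}, the mean of $|\phi|^2$ over the cell is at most $\big((4D+2)\eta/c_0\big)^2$.

Summing over the cells gives $\|\phi-P_l^-\phi\|\ge c_0/(4D+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}, part 2]
For $f,f'\in E_{r_0}$ we have $\langle T_{r_0}^tf,f'\rangle=\langle U^tf,f'\rangle\to0$, by part 1. As $E_{r_0}$ is finite dimensional, $T_{r_0}$ has spectral radius less than one. Together with Proposition \ref{prop:contract}, this gives $C_1,c_1>0$ with $\|T_r^t\|\le C_1e^{-c_1t}$ for all $r\ge r_0$ and $t\ge0$.

By \eqref{eq:conj} and \eqref{eq:semigroup}, the norm of $P^-_{r/2-t}P^+_{r/2}$ on $L_r'$ obeys the same bound. Conjugate by powers of $U$ and use the monotonicity of the projections. For all real $i,j$ we obtain
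\[ \big\|P_i^-P_j^+|_{L_r'}\big\|\le C_2e^{-c_1(r-i-j)}. \]
In particular $\|P_i^-P_j^+\|\le C_2e^{c_1(i+j)}$ on all functions of mean zero.

Choose $s$ with $N_s^\pm<U^\pm$. Then $U_{z^{-1}}\psi_1$ is fixed by $P^+_{s-\tau(z)}$, and $\psi_2$ is fixed by $P_s^-$. So the correlation in the theorem is at most $C_2e^{c_1(2s-\tau(z))}\|\psi_1\|_2\|\psi_2\|_2$. On $Z^+$ the function $\tau$ is a positive multiple of $\ell$.
\end{proof}

\subsection{Orbit counting.}
We close with a count of the elements of $\Gamma$ whose two directions and whose holonomy are all prescribed.

\begin{corollary}\label{cor:count}
Let $K=K_l$ with $l\ge l_*$, and let $\Gamma g_1,\Gamma g_2\in\Omega_0$. For $z\in H\cap Z^+$,
\[ \#\big(\Gamma\cap g_1KzKg_2^{-1}\big)=\frac{\sigma_{g_1o}((g_1K)^+)\,\sigma_{g_2o}((g_2K)^-)\,|Z_{2l}|}{\BMS(\Omega_0)}\,e^{\delta\ell(z)}+O\big(e^{(\delta-c)\ell(z)}\big), \]
where $|Z_{2l}|$ is the Haar measure of $Z_{2l}$.
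\end{corollary}

\begin{proof}
The set $g_1K\cap\gamma g_2Kz^{-1}$ is nonempty exactly for the elements $\gamma$ being counted. It is then a coset $gN_l^-Z_{2l}N^+_{l+\tau(z)}$. Its backward end points form $(g_1K)^-$, and its forward end points form $\gamma(g_2K)^+$. The rays from $go=g_1o$ to the latter set pass through $gzo=\gamma g_2o$. By the product structure, its BMS measure is
\[ \sigma_{g_1o}((g_1K)^-)\cdot e^{-\delta\ell(z)}\sigma_{g_2o}((g_2K)^+)\cdot|Z_{2l}|, \]
which is positive and independent of $\gamma$. The sum of these measures over $\gamma$ is the BMS correlation of the indicator functions of $\Gamma g_1K$ and $\Gamma g_2K$. Now apply part 2 of Theorem \ref{thm:mix}, and use
\[ \BMS(\Gamma g_iK)=\sigma_{g_io}((g_iK)^-)\,\sigma_{g_io}((g_iK)^+)\,|Z_{2l}|. \qedhere \]
\end{proof}

\end{document}
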